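\documentclass[reqno,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\1}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\Bin}{Bin}
\DeclareMathOperator{\Hyp}{Hyp}

\title[Bernstein duality from the binomial theorem]
{Wright--Fisher processes with selection:\\
Bernstein duality from the binomial theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

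\begin{abstract}
Cordero, Hummel and Schertzer proved that a $\Lambda$-Wright--Fisher process
with polynomial selection is dual to a Markov chain of Bernstein coefficient
vectors. We give a short proof of their theorem in its full generality. The
underlying generator identity is linear in the coefficient vector, so it can be
tested on the vectors $(1,z,\ldots,z^n)$. For these the duality function is a
power of an affine function. Selection is then handled by the chain rule, and a
single binomial expansion handles both the diffusion and the jumps. The duality
follows by conditioning on successive jumps of the chain. Apart from It\^o's
formula the argument is elementary, and it requires no moment estimates.
\end{abstract}

\maketitle

{\footnotesize
\noindent{\slshape\bfseries MSC 2020.} Primary: 60J25, 92D15.
Secondary: 60J27, 60J90.

\medskip
\noindent{\slshape\bfseries Keywords.} Bernstein duality,
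$\Lambda$-Wright--Fisher process, frequency-dependent selection, polarisation,
backward equation\par}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{s1}

{\bf From moment duality to Bernstein duality.}
In a large population with two types $a$ and $A$, a standard model for the
frequency of type $a$ is the \emph{$\Lambda$-Wright--Fisher process}
\begin{equation}\label{eq:sde}
\begin{aligned}
\dd X_t={}&d(X_t)\dd t+\sqrt{\Lambda(\{0\})X_t(1-X_t)}\dd W_t\\
&+\int_{(0,1]\times[0,1]}r\big(\1_{\{u\leq X_{t-}\}}-X_{t-}\big)\,
\tilde N(\dd t,\dd r,\dd u).
\end{aligned}
\end{equation}
Here $\Lambda$ is a finite measure on $[0,1]$, the drift $d$ models selection,
and the noise consists of a Brownian motion $W$ and an independent compensated
Poisson measure $\tilde N$ of intensity
$\dd t\times r^{-2}\Lambda(\dd r)\times\dd u$. For $d=0$ one has the
\emph{moment duality} $\E_x[X_t^n]=\E_n[x^{L_t}]$, where $L$ counts the blocks
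of a $\Lambda$-coalescent \cite{BLG}. The relation persists for certain drifts
of constant sign if ancestral lines are also allowed to branch \cite{KN,GS}.

\smallskip

Cordero, Hummel and Schertzer \cite{CHS} found a replacement that works for
every polynomial $d$ with $d(0)=d(1)=0$. Their dual process $V$ records a vector
of $L_t+1$ coefficients, and their main theorem, the \emph{Bernstein duality}
\cite[Thm.~2.14]{CHS}, reads
\begin{equation}\label{eq:intro}
\E_x\Bigg[\sum_{i=0}^n v_i\binom ni X_t^i(1-X_t)^{n-i}\Bigg]
=\E_v\Bigg[\sum_{i=0}^{L_t}V_t(i)\binom{L_t}{i}x^i(1-x)^{L_t-i}\Bigg].
\end{equation}
Their results on absorption probabilities and absorption times are built on this
identity. The purpose of the present note is to give a simpler proof of it.

\smallskip

{\bf Proofs of Bernstein duality.}
The argument in \cite{CHS} has two parts. First, the generators are matched for
an arbitrary vector $v$ by three computations in the Bernstein basis, one each
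for selection, diffusion and jumps. Second, the duality theorem of Ethier and
Kurtz \cite[Cor.~4.4.13]{EK} is applied. Its hypotheses are checked with a bound
on the total coalescence rate and a second moment bound for the running maximum
of $L$.

\smallskip

The theorem has since been extended and reproved. Koskela, {\L}atuszy\'nski and
Span\`o \cite{KLS} reach non-polynomial drifts by means of Bernoulli factories.
Hummel \cite{H} allows finitely many types, and verifies the generator identity
by calculations with multinomial coefficients. Two works are closest to our aim.
Cordero, Hummel and V\'echambre \cite{CHV} add mutation and random environments,
and replace the direct computation by a combinatorial one. Angtuncio Hern\'andez
\cite{AH} gives a sampling proof for multi-type diffusions with binary
selection. It uses formulas for the first two derivatives of a Bernstein
polynomial, a sampling identity for each kind of event, and finite-time bounds
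on $L$. Two questions suggest themselves.
\begin{enumerate}
\item[(Q1)] Does one have to compute with general coefficient vectors?
\item[(Q2)] Does one have to know more about $L$ than that it does not explode?
\end{enumerate}

Both answers are negative. For (Q1), the generator identity is linear in $v$,
and the \emph{geometric vectors} $(1,z,\ldots,z^n)$ span $\R^{n+1}$. For such a
vector the sum on the left of \eqref{eq:intro} collapses to $(1-X_t+zX_t)^n$.
What remains is the calculation behind the moment duality, with $x$ replaced by
an affine function of $x$. The chain $V$ does not preserve geometric vectors,
but this is harmless, because the generator identity involves only one
transition. For (Q2), the left side of \eqref{eq:intro} solves the backward
equation of $V$ and is bounded along the paths of $V$. Together with
non-explosion, this identifies it.

\smallskip

Both devices are classical. Testing on powers of a linear form is polarisation,
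and such test functions are customary for Fleming--Viot processes, whose
function-valued duals go back to Dawson and Hochberg \cite{DH}. Solving a
backward equation jump by jump is due to Feller \cite{F}, and it is well known
that uniqueness for such an equation yields duality (see \cite[Ch.~3]{Lig} and
\cite{JK}). The link between binomial and hypergeometric sampling in
Lemma~\ref{lem:factor} is already used in \cite{CHS} and is central to
\cite{AH}. Our contribution is the observation that polarisation removes the
coefficient calculations from Bernstein duality, and the short proof that
results.

\bigskip

{\bf Outline.}
Section~\ref{s2} defines the two processes and states the results.
Section~\ref{s3} proves the generator identity, and Section~\ref{s4} deduces the
duality from it. No result of the papers on Bernstein duality is used in the
proofs.

\section{Summary of main results}\label{s2}

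\textbf{Notation.}
Let $b_{i,n}(x)\coloneqq\binom ni x^i(1-x)^{n-i}$, with $0^0=1$. These are the
weights of the binomial law $\Bin(n,x)$. The hypergeometric law
$\Hyp(N,i,\ell)$ gives $j$ the weight
\[
\binom ij\binom{N-i}{\ell-j}\Big/\binom N\ell
=\binom \ell j\binom{N-\ell}{i-j}\Big/\binom Ni .
\]
For $n\in\N=\{1,2,\ldots\}$ and $v=(v_i)_{i=0}^n\in\R^{n+1}$, the \emph{duality
function} is
\[
H(x,v)\coloneqq\sum_{i=0}^n v_i\,b_{i,n}(x),\qquad x\in[0,1].
\]
It satisfies $|H(x,v)|\leq\|v\|_\infty\coloneqq\max_i|v_i|$.

\subsection{The forward process}
Throughout, $\Lambda$ is an arbitrary finite measure on $[0,1]$; it may have
atoms at $0$ and at $1$. Following \cite{CHS}, we describe selection by an
integer $m\geq2$, rates $\beta_2,\ldots,\beta_m\geq0$ and a \emph{colouring
rule} $p$. The latter consists of numbers $p_{j,\ell}\in[0,1]$, for
$2\leq\ell\leq m$ and $0\leq j\leq\ell$, with $p_{0,\ell}=0$ and
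$p_{\ell,\ell}=1$. One reads $p_{j,\ell}$ as the chance that a child has type
$a$ when $j$ of its $\ell$ potential parents do. Put
$g_\ell(x)\coloneqq\sum_{j=0}^\ell p_{j,\ell}\,b_{j,\ell}(x)$. The drift is
\begin{equation}\label{eq:drift}
d(x)\coloneqq\sum_{\ell=2}^m\beta_\ell\sum_{j=0}^\ell
\Big(p_{j,\ell}-\frac j\ell\Big)b_{j,\ell}(x)
=\sum_{\ell=2}^m\beta_\ell\big(g_\ell(x)-x\big).
\end{equation}

\begin{remark}[All polynomial drifts are covered]
As observed in \cite{CHS}, each polynomial that is zero at $0$ and $1$ has
infinitely many representations \eqref{eq:drift}. Indeed, write it as
$\sum_{j=1}^{m-1}\rho_jb_{j,m}$ and take any $\beta_m>m\max_j|\rho_j|$. Let the
other rates be $0$, and set $p_{j,m}=j/m+\rho_j/\beta_m$ for $0<j<m$. The
results below hold for every representation.
\end{remark}

By a \emph{solution} of \eqref{eq:sde} we mean a $[0,1]$-valued c\`adl\`ag
solution, weak or strong. To write down its generator, define for a polynomial
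$f$ and $r\in(0,1]$
\begin{equation}\label{eq:Ar}
A_rf(x)\coloneqq
\frac{xf\big((1-r)x+r\big)+(1-x)f\big((1-r)x\big)-f(x)}{r^2}.
\end{equation}
By Taylor's formula, the numerator equals
$\frac12x(1-x)f''(x)\,r^2+O(r^3)$. Hence $A_rf(x)$ extends to a polynomial in
$(r,x)$, and $A_0f(x)=\frac12x(1-x)f''(x)$ is the diffusion term. We set
\begin{equation}\label{eq:A}
Af(x)\coloneqq d(x)f'(x)+\int_{[0,1]}A_rf(x)\,\Lambda(\dd r).
\end{equation}

\subsection{The backward process}
For $2\leq k\leq n$, let
\[
\lambda_{n,k}\coloneqq\int_{[0,1]}r^{k-2}(1-r)^{n-k}\,\Lambda(\dd r).
\]
The dual process is that of \cite[Defs.~2.11 and~2.12]{CHS}.

\begin{definition}[Bernstein coefficient process]\label{def:V}
Let $V$ be the continuous-time Markov chain on $\bigcup_{n\in\N}\R^{n+1}$ that
leaves $v\in\R^{n+1}$ in one of the following ways.
\begin{enumerate}
\item \emph{Branching.} For $2\leq\ell\leq m$, it jumps at rate $n\beta_\ell$ to
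$S^{n,\ell}v\in\R^{n+\ell}$, where
\[
(S^{n,\ell}v)_i\coloneqq
\E\big[p_{K_i,\ell}\,v_{i-K_i+1}+(1-p_{K_i,\ell})\,v_{i-K_i}\big]
\]
and $K_i\sim\Hyp(n+\ell-1,i,\ell)$.
\item \emph{Coalescence.} For $2\leq k\leq n$, it jumps at rate
$\binom nk\lambda_{n,k}$ to $C^{n,k}v\in\R^{n-k+2}$, where
\[
(C^{n,k}v)_i\coloneqq\frac{i}{n-k+1}\,v_{i+k-1}
+\Big(1-\frac{i}{n-k+1}\Big)v_i .
\]
\end{enumerate}
We write $q(v,w)$ for the rate from $v$ to $w$, and call
$L_t\coloneqq\dim(V_t)-1$ the number of lines at time $t$.
\end{definition}

For each $v$, only finitely many of the rates $q(v,w)$ are non-zero. The chain
is defined for all times by Lemma~\ref{lem:V}.

\subsection{Bernstein duality}
The first statement matches the two generators.

\begin{proposition}[Generator identity]\label{prop:gen}
For all $x\in[0,1]$, $n\in\N$ and $v\in\R^{n+1}$,
\[
AH(\cdot,v)(x)=\sum_w q(v,w)\big[H(x,w)-H(x,v)\big].
\]
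\end{proposition}

\begin{theorem}[Bernstein duality]\label{thm:main}
Let $X$ be any solution of \eqref{eq:sde} with drift \eqref{eq:drift} and
$X_0=x\in[0,1]$. For all $t\geq0$, $n\in\N$ and $v\in\R^{n+1}$,
\[
\E_x\big[H(X_t,v)\big]=\E_v\big[H(x,V_t)\big].
\]
\end{theorem}

This is \eqref{eq:intro}. For $v=(0,\ldots,0,1)$ the left side is the moment
$\E_x[X_t^n]$.

\begin{remark}
In \cite{CHS} the theorem is stated for the pathwise unique strong solution of
\eqref{eq:sde}, which is a solution in the above sense. The proof given here
uses neither uniqueness nor the Markov or Feller property of $X$.
\end{remark}

\section{From geometric vectors to the generator identity}\label{s3}

We first note that branching and coalescence are instances of one operation, in
which $k$ lines receive a common type from $\ell$ potential parents. Put
$p_{0,1}\coloneqq0$ and $p_{1,1}\coloneqq1$, so that $g_1(x)=x$. For
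$1\leq k\leq n$ and $1\leq\ell\leq m$, let $N\coloneqq n-k+\ell$ and define the
linear map $M^n_{k,\ell}:\R^{n+1}\to\R^{N+1}$ by
\begin{equation}\label{eq:M}
(M^n_{k,\ell}v)_i\coloneqq
\E\big[p_{K_i,\ell}\,v_{i-K_i+k}+(1-p_{K_i,\ell})\,v_{i-K_i}\big],
\qquad K_i\sim\Hyp(N,i,\ell).
\end{equation}
The indices are admissible, since $0\leq i-K_i\leq n-k$. By definition
$S^{n,\ell}=M^n_{1,\ell}$. Moreover $C^{n,k}=M^n_{k,1}$, because
$\Hyp(N,i,1)$ is the Bernoulli law with mean $i/N$.

\begin{lemma}[Geometric vectors]\label{lem:factor}
Let $z>0$, $v=(1,z,\ldots,z^n)$ and $\phi(x)\coloneqq1-x+xz$. Then
$H(x,v)=\phi(x)^n$ and
\begin{equation}\label{eq:factor}
H(x,M^n_{k,\ell}v)=\phi(x)^{n-k}\big(1-g_\ell(x)+g_\ell(x)z^k\big).
\end{equation}
\end{lemma}

\begin{proof}
The first claim is the binomial theorem. Take independent $J\sim\Bin(n-k,x)$ and
$K\sim\Bin(\ell,x)$. Then $\P(J+K=i,\,K=j)=b_{i,N}(x)\,\P(K_i=j)$, and therefore
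\[
H(x,M^n_{k,\ell}v)=\E\big[p_{K,\ell}\,z^{J+k}+(1-p_{K,\ell})\,z^J\big]
=\E\big[z^J\big]\;\E\big[1-p_{K,\ell}+p_{K,\ell}\,z^k\big].
\]
Finally, $\E[z^J]=\phi(x)^{n-k}$ and $\E[p_{K,\ell}]=g_\ell(x)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:gen}]
Fix $n$ and write $f\coloneqq H(\cdot,v)$. We claim that, for $2\leq\ell\leq m$
and $r\in[0,1]$,
\begin{align}
\big(g_\ell(x)-x\big)f'(x)&=n\big[H(x,S^{n,\ell}v)-f(x)\big],\label{eq:sel}\\
A_rf(x)&=\sum_{k=2}^n\binom nk r^{k-2}(1-r)^{n-k}
\big[H(x,C^{n,k}v)-f(x)\big].\label{eq:neu}
\end{align}
Summing \eqref{eq:sel} with weights $\beta_\ell$ and integrating \eqref{eq:neu}
against $\Lambda$ then gives the proposition.

Both claims are linear in $v$, and the vectors $(1,z,\ldots,z^n)$ with $z>0$
span $\R^{n+1}$ by Vandermonde's determinant. We may thus take $v$ as in
Lemma~\ref{lem:factor}, so that $f=\phi^n$ with $\phi$ affine. The chain rule
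gives
\[
\big(g_\ell(x)-x\big)f'(x)
=n\,\phi(x)^{n-1}\big[\phi(g_\ell(x))-\phi(x)\big],
\]
which is \eqref{eq:sel} by the case $k=1$ of \eqref{eq:factor}. Next, since
$\phi(1)=z$ and $\phi(0)=1$, the binomial theorem gives
\begin{align*}
r^2A_rf(x)
&=x\big[(1-r)\phi(x)+rz\big]^n+(1-x)\big[(1-r)\phi(x)+r\big]^n-\phi(x)^n\\
&=\sum_{k=0}^n\binom nk r^k(1-r)^{n-k}
\big[\phi(x)^{n-k}(1-x+xz^k)-\phi(x)^n\big].
\end{align*}
The last bracket is zero for $k=0$ and $k=1$. For $k\geq2$ it equals
$H(x,C^{n,k}v)-f(x)$, by the case $\ell=1$ of \eqref{eq:factor}. This proves
\eqref{eq:neu} for $r>0$, and the case $r=0$ follows by continuity.
\end{proof}

\section{From the generator identity to Bernstein duality}\label{s4}

We need only two facts about $V$. Denote its jump times by $T_1,T_2,\ldots$,
with $T_j=\infty$ if it makes fewer than $j$ jumps.

\begin{lemma}\label{lem:V}
Let $V_0=v\in\R^{n+1}$. Almost surely, $T_j\to\infty$ and
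$\|V_t\|_\infty\leq\|v\|_\infty$ for all $t\geq0$.
\end{lemma}

\begin{proof}
After $j$ branchings there are at most $n+jm$ lines, so the next branching comes
at rate at most $(n+jm)\sum_\ell\beta_\ell$. The number of branchings is thus
dominated by a pure birth process with linearly growing rates, which does not
explode. Every coalescence removes a line, so finitely many branchings allow
only finitely many coalescences. Hence $T_j\to\infty$. By \eqref{eq:M}, each
entry of $V$ after a jump is an average of the entries before it, and this gives
the bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $f$ be a polynomial. By It\^o's formula,
$f(X_t)-\int_0^tAf(X_s)\dd s$ is a local martingale; the first-order
compensation term of the jumps drops out, because
$\int_0^1(\1_{\{u\leq y\}}-y)\dd u=0$ for $y\in[0,1]$. As $f$ and $Af$ are
bounded on $[0,1]$, it is a martingale, and so
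\begin{equation}\label{eq:dynkin}
\E_x[f(X_t)]=f(x)+\int_0^t\E_x[Af(X_s)]\dd s.
\end{equation}
Set $F(t,v)\coloneqq\E_x[H(X_t,v)]$. By \eqref{eq:dynkin} and
Proposition~\ref{prop:gen}, for every state $v$,
\[
F(t,v)=F(0,v)+\int_0^t\sum_wq(v,w)\big[F(s,w)-F(s,v)\big]\dd s.
\]
The sum is finite and $|F(s,w)|\leq\|w\|_\infty$. So all the functions
$F(\cdot,v)$ are continuous, and hence continuously differentiable. With
$q(v)\coloneqq\sum_wq(v,w)$, variation of constants yields
\[
F(t,v)=e^{-q(v)t}F(0,v)+\int_0^te^{-q(v)s}\sum_wq(v,w)\,F(t-s,w)\dd s.
\]
Now $\P_v(T_1>t)=e^{-q(v)t}$ and
$\P_v(T_1\in\dd s,\,V_{T_1}=w)=e^{-q(v)s}q(v,w)\dd s$. The last display is
therefore the case $j=1$ of
\begin{equation}\label{eq:iterate}
F(t,v)=\E_v\big[F(t-t\wedge T_j,\,V_{t\wedge T_j})\big].
\end{equation}
To pass from $j$ to $j+1$, apply the case $j=1$ to $F(t-T_j,V_{T_j})$ on the
event $\{T_j\leq t\}$ and use the Markov property of $V$ at $T_j$. On
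$\{T_j>t\}$ the integrand does not change. Thus \eqref{eq:iterate} holds for
all $j$.

By Lemma~\ref{lem:V}, the integrand in \eqref{eq:iterate} is at most
$\|v\|_\infty$ in absolute value, and almost surely it equals
$F(0,V_t)=H(x,V_t)$ for all large $j$. Bounded convergence gives
$F(t,v)=\E_v[H(x,V_t)]$.
\end{proof}

We close with two settings to which the same proof applies.

\begin{remark}[Unbounded interactions]
Let $m=\infty$ and $\sum_\ell\beta_\ell<\infty$. The series \eqref{eq:drift}
converges uniformly. So do the sums over $w$, because $q(v)<\infty$ and
$\|w\|_\infty\leq\|v\|_\infty$ whenever $q(v,w)>0$. Finiteness of $m$ was
otherwise used only to show that $T_j\to\infty$. Theorem~\ref{thm:main}
therefore holds whenever $L$ does not explode, with no moment condition on $L$.
\end{remark}

\begin{remark}[Several types]
With $c$ types, $x$ lies in the simplex with vertices $e_1,\ldots,e_c$, the
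vector $v$ is indexed by the type counts $\alpha$ of $n$ lines, and $H(x,v)$ is
the multinomial average of $v$. A colouring rule assigns a probability vector
$p(K)$ to each count $K$ of parental types, with $p(e_i)=e_i$, and $g_\ell(x)$
is its multinomial average over $\ell$ parents. Then \eqref{eq:M} becomes
\[
(M^n_{k,\ell}v)_\alpha
=\E\Big[\sum_{i=1}^c p_i(K_\alpha)\,v_{\alpha-K_\alpha+ke_i}\Big],
\]
where $K_\alpha$ counts the types in $\ell$ draws without replacement from
$\alpha$. The numerator in \eqref{eq:Ar} becomes
$\sum_ix_if((1-r)x+re_i)-f(x)$, and $df'$ becomes $d\cdot\nabla f$. The vectors
$v_\alpha=\prod_iz_i^{\alpha_i}$ span, since distinct monomials are linearly
independent. Lemma~\ref{lem:factor} holds for them with $\phi(x)=\sum_ix_iz_i$
and with $\sum_ig_{\ell,i}(x)z_i^k$ as the last factor in \eqref{eq:factor}; one
takes $J$ and $K$ multinomial. As $\phi$ is still affine, the remaining steps
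are unchanged, and the duality holds for every simplex-valued process satisfying
\eqref{eq:dynkin}. This recovers the duality identity of \cite{AH} and the
mutation-free case of that in \cite[Thm.~2.3]{H}, though not the existence
results of those papers.
\end{remark}

\end{document}
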